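\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\hf}{\tfrac12}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}

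\title[Degrees of Ext-groups]{On the degrees of Ext-groups between calibrated and Arthur-type modules of the graded Hecke algebra of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a product formula for the dimensions of all Ext-groups between any two calibrated modules of the graded Hecke algebra $\HH_n$ of type $A$. It implies a conjecture of Chan and Zhou on the smallest non-vanishing degree. We then determine the smallest and the largest non-vanishing degree for any two Arthur-type modules with the same central character. The smallest one is an $\ell^1$-distance between the Arthur parameters. This sharpens the non-vanishing conjecture of Chan and Prasad, which we also prove for all irreducible unitary modules.
\end{abstract}

\maketitle
\tableofcontents

\part{Preliminaries}

\section{Introduction}

\subsection{Background}
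The graded Hecke algebra $\HH_n$ of type $A_{n-1}$ governs the smooth representations of $p$-adic general linear groups. Its irreducible modules are classified, but much less is known about the Ext-groups between them. The results closest to this article are the following.
\begin{itemize}
\item Orlik \cite{Or} and Dat \cite{Da} computed the Ext-groups between generalized Steinberg representations. In type $A$ these correspond to the calibrated modules of skew hooks.
\item Opdam and Solleveld \cite{OS} treated tempered representations.
\item Chan and Qadri \cite{CQ} showed that, under a condition on cuspidal supports, taking the product with a Speh representation is injective on Ext-groups.
\item Chen \cite{Che} computed the Ext-groups between two unitary Speh modules.
\item Chan and Zhou \cite{CZ} computed the Ext-groups between a Speh module and a calibrated module, and the first non-vanishing Ext-group between two $W$-type modules of quasi-rectangular shape. They conjectured the first non-vanishing degree for uniform calibrated modules \cite[Conjecture 13.6]{CZ}.
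\end{itemize}
The work \cite{CZ} is motivated by the next conjecture, and proves it when one of the modules is a Speh module.

\begin{conjecture}[Chan--Prasad; see \cite{Qa}, {\cite[Conjecture 1.1]{CZ}}]\label{conj}
Two Arthur-type $\HH_n$-modules have a non-zero Ext-group in some degree if and only if they have the same central character.
\end{conjecture}

It is reported in \cite{CZ} that Q. Chen has shown an AI-generated proof of Conjecture \ref{conj} to Chan. We have not seen that proof, and we claim no priority for the bare non-vanishing statement. Our concern is with the degrees and the dimensions.

\subsection{Main results}
For finite-dimensional modules $X$ and $Y$, put
\[P(X,Y)=\sum_i\dim\Ext^i(X,Y)\,t^i .\]
Let $\lambda-\mu$ be a skew Young diagram with $r$ rows, and let $z\in\CC$. Give the box in row $k$ and column $p$ the content $z+p-k$, and set
\begin{equation}\label{eq:AB}
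A=\{z+\mu_k-k+\hf:1\le k\le r\},\qquad B=\{z+\lambda_k-k+\hf:1\le k\le r\}.
\end{equation}
We write $L(A,B)$ for the corresponding calibrated (or ladder) module. Let $h(c)$ be the number of boxes of content $c$, and put $\hgt(x)=\max\{h(x-\hf),h(x+\hf)\}$. These functions depend only on the central character. The symbol $\triangle$ denotes symmetric difference.

\begin{theorem}[= Theorem \ref{thm:cal}]\label{A}
Let $X=L(A,B)$ and $Y=L(A',B')$ be any two calibrated $\HH_n$-modules with the same central character. Then
\[
P(X,Y)=t^{\delta(X,Y)}\prod_{x\in A\setminus B}\bigl(1+t^{2\hgt(x)-1}\bigr),
\qquad \delta(X,Y)=\sum_{x\in A\triangle A'}\hgt(x).
\]
Moreover, $\Ext^*(X,Y)$ is free of rank one over the Yoneda algebra $\Ext^*(Y,Y)$.
\end{theorem}

This contains the computations for calibrated modules listed above. It also proves \cite[Conjecture 13.6]{CZ}; see Corollary \ref{cor:CZ}.

Let $u(a,b)$ be the unitary Speh module of the rectangle with $a$ columns and $b$ rows. Its \emph{charge} is $(b-a)/2$, and its set of \emph{hook lengths} is
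\[\cH(u(a,b))=\{|a-b|+1,\ |a-b|+3,\ \ldots,\ a+b-1\}.\]
An \emph{Arthur-type} module is a product $X=X_1\times\cdots\times X_k$ of unitary Speh modules. We write $X^{\mathrm t}$ for the product in which every $u(a,b)$ is replaced by $u(b,a)$. For $m\ge1$, list the charges of those $X_i$ that have $m$ as a hook length:
\[z_{m,1}(X)\le\cdots\le z_{m,n_m}(X).\]
Knowing the numbers $n_m$ is equivalent to knowing the central character. For $X$ and $Y$ with the same central character, define
\[d(X,Y)=\sum_{m\ge1}\sum_{r=1}^{n_m}\bigl|z_{m,r}(X)-z_{m,r}(Y)\bigr| .\]

\begin{theorem}[= Theorem \ref{thm:range}]\label{B}
Let $X$ and $Y$ be any two Arthur-type $\HH_n$-modules with the same central character. The smallest $i$ with $\Ext^i_{\HH_n}(X,Y)\ne0$ is $d(X,Y)$, and the largest is $n-d(X,Y^{\mathrm t})$.
\end{theorem}

One consequence is a list of all pairs of Arthur-type modules with non-zero $\Ext^1$ (Corollary \ref{cor:ext1}). When no hook length is repeated, and in particular when one module is a Speh module, we obtain every dimension.

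\begin{theorem}[= Theorem \ref{thm:distinct}]\label{C}
Let $X=X_1\times\cdots\times X_k$ and $Y=Y_1\times\cdots\times Y_l$ be as in Theorem \ref{B}. If $n_m\le1$ for all $m$, then
\[P(X,Y)=t^{d(X,Y)}\prod_{i,j}\ \prod_{s=1}^{|\cH(X_i)\cap\cH(Y_j)|}(1+t^{2s-1}).\]
\end{theorem}

When hook lengths repeat, we bound each dimension from above but do not determine it; see Remark \ref{rem:open}. Finally, the hypothesis of Arthur type in Conjecture \ref{conj} can be weakened.

\begin{theorem}[= Theorem \ref{thm:unitary}]\label{D}
Two irreducible unitary $\HH_n$-modules have a non-zero Ext-group in some degree if and only if they have the same central character.
\end{theorem}

\subsection{Strategy for proving Theorem \ref{A}}
We pass to Khovanov--Lauda--Rouquier (KLR) algebras. There, an exact sequence of Kang and Kashiwara \cite{KK} resolves a calibrated module by two modules induced from a diagram with one box fewer.

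Regard the graph of $h$ as a path made of rises, falls and flat steps. Moving a flat step only shifts the Ext-groups. This extends the transfer theorem \cite[Theorem 1.5]{CZ}, by a different argument. Removing a peak of height $s$ gives a long exact sequence. The KLR grading forces it to break into short exact sequences, and this produces the factor $1+t^{2s-1}$.

\subsection{Strategy for proving Theorem \ref{B}}
As in \cite{Qa,CZ}, we start from Frobenius reciprocity and the Mackey filtration. Theorem \ref{A} computes the contribution of every layer. The main point is to order the Speh factors of both modules by their charges. The contributions are then indexed by families of alternating sign matrices. An inequality for corner sums shows that the family of identity matrices has the smallest degree and also lies lowest in the filtration. Its first class therefore survives.

\subsection{Organization}
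Sections \ref{s:hecke} and \ref{s:cal} recall the facts we use. Section \ref{s:ses} constructs the exact sequences, and Section \ref{s:formula} proves Theorem \ref{A}. Section \ref{s:asm} analyses the Mackey filtration for Arthur-type modules. Section \ref{s:range} proves Theorems \ref{B}, \ref{C} and \ref{D}.

\section{Preliminaries for graded Hecke algebras}\label{s:hecke}

\subsection{Graded Hecke algebras}
The algebra $\HH_n$ is generated by $\CC[S_n]$ and $\CC[e_1,\ldots,e_n]$, subject to $s_ie_i-e_{i+1}s_i=-1$ and $s_ie_j=e_js_i$ for $j\ne i,i+1$. We put $\HH_0=\CC$. All $\HH_n$-modules below are finite-dimensional, and Ext-groups are taken in the category of all modules. We write $X\langle\gamma\rangle$ for the twist of $X$ by $e_j\mapsto e_j+\gamma$.

A weight is a joint generalized eigenvalue of $(e_1,\ldots,e_n)$. An irreducible module is determined by its weights with their multiplicities \cite[\S5.3]{Kl}. We record a (generalized) central character as the function $h:\CC\to\ZZ_{\ge0}$ for which $h(c)$ coordinates of each weight equal $c$. Ext-groups between modules with different central characters vanish. We use this fact and the K\"unneth formula without further comment.

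\subsection{Induction and restriction}
We write $M_1\times\cdots\times M_k$ for the module induced from $M_1\boxtimes\cdots\boxtimes M_k$. Its weights are the shuffles of the weights of the factors. We write $\Res$ for restriction to a subalgebra $\HH_{n_1}\otimes\cdots\otimes\HH_{n_k}$.

\begin{lemma}[{\cite[\S3.7]{Kl}}]\label{lem:adj}
We have
\begin{align*}
\Ext^i(M_1\times\cdots\times M_k,N)&\cong\Ext^i(M_1\boxtimes\cdots\boxtimes M_k,\Res N),\\
\Ext^i(N,M_1\times\cdots\times M_k)&\cong\Ext^i(\Res N,M_k\boxtimes\cdots\boxtimes M_1).
\end{align*}
\end{lemma}

The double cosets for two compositions of $n$ are indexed by the non-negative integer matrices $N=(n_{ij})$ with these compositions as row and column sums. The numbers $\sum_{i\le p,\,j>r}n_{ij}$ are the \emph{corner sums} of $N$, and they determine $N$. If $N\le N'$ in the Bruhat order, then each corner sum of $N$ is at most that of $N'$.

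\begin{lemma}[Mackey filtration {\cite[\S3.5]{Kl}}]\label{lem:mackey}
For any total order refining the Bruhat order, $\Res(Y_1\times\cdots\times Y_l)$ has an increasing filtration with layers $V_N$ in that order, described as follows. Suppose that the restriction of each $Y_j$ to $\HH_{n_{1j}}\otimes\cdots\otimes\HH_{n_{kj}}$ is a direct sum of modules $Y_{1j}\boxtimes\cdots\boxtimes Y_{kj}$. Then $V_N$ is the direct sum, over all choices of one summand for each $j$, of
\[(Y_{11}\times\cdots\times Y_{1l})\boxtimes\cdots\boxtimes(Y_{k1}\times\cdots\times Y_{kl}).\]
In general, $V_N$ is obtained from the restrictions of the $Y_j$ by the same regrouping and induction.
\end{lemma}

\begin{lemma}\label{lem:disjoint}
Let $X_r$ and $Y_r$ have central character $h_r$, where $h_1,\ldots,h_s$ have disjoint supports. Then $P(X_1\times\cdots\times X_s,\,Y_1\times\cdots\times Y_s)=\prod_rP(X_r,Y_r)$.
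\end{lemma}

\begin{proof}
Apply Lemmas \ref{lem:adj} and \ref{lem:mackey}. Only the layer $Y_1\boxtimes\cdots\boxtimes Y_s$ involves the central character of $X_1\boxtimes\cdots\boxtimes X_s$.
\end{proof}

\subsection{The Koszul resolution and duality}
There are three operations $X\mapsto X^\bullet,X^*,\iota(X)$ on $\HH_n$-modules which preserve irreducibility \cite[\S4]{Ch}. The first preserves weights, the second reverses and negates them, and the third negates them.

\begin{proposition}[{\cite[Proposition 3.7, Theorem 1.1]{Ch}}]\label{prop:chan}\
\begin{enumerate}
\item $\Ext^*(X,Y)$ is the cohomology of a complex with terms $\Hom_{S_n}(X\otimes\bigwedge^i\CC^n,Y)$. Its differentials depend linearly on the operators by which the $e_j$ act on $X$ and $Y$.
\item $\Ext^i(X,Y)$ is dual to $\Ext^{n-i}(X^*,\iota(Y)^\bullet)$.
\end{enumerate}
\end{proposition}

\section{Preliminaries for calibrated modules}\label{s:cal}

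\subsection{Paths}
Fix a coset $\Gamma$ of $\ZZ$ in $\CC$, with its natural order. Elements of $\Gamma$ are \emph{contents}, and elements of $\Gamma+\hf$ are \emph{sites}. For a finite set $C$ of sites and a content $c$, write
\[C[c]=\bigl(\one_C(c-\hf),\one_C(c+\hf)\bigr)\in\{00,01,10,11\}.\]
Let $\varsigma_c$ be the transposition of the sites $c\pm\hf$. If $C[c]=10$, we call $C\to \varsigma_cC$ a \emph{move of content $c$}. A \emph{path} is a sequence of moves. For $|A|=|B|$, put
\[h_{A,B}(c)=\#\{a\in A:a<c\}-\#\{b\in B:b<c\}.\]
There is a path from $A$ to $B$ exactly when $h_{A,B}\ge0$. In that case $(A,B)$ has the form \eqref{eq:AB}, and the paths from $A$ to $B$ are the standard tableaux of $\lambda-\mu$.

The module $L(A,B)$ is irreducible with central character $h_{A,B}$. Its weights are the content sequences of these paths, each with multiplicity one; see \cite{Ra} and \cite[\S8]{CZ}. We put $L(A,B)=0$ if there is no path. Comparing weights and central characters gives the well-known formula (cf.\ \cite{KrL})
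\begin{equation}\label{eq:res}
\Res L(A,B)=\bigoplus L(A,C_1)\boxtimes L(C_1,C_2)\boxtimes\cdots\boxtimes L(C_{k-1},B),
\end{equation}
where the sum is over the sets $C_i$ for which the factors have the prescribed ranks.

For $h=h_{A,B}$ we have
\begin{equation}\label{eq:step}
h(x+\hf)-h(x-\hf)=\one_A(x)-\one_B(x).
\end{equation}
The site $x$ is a \emph{rise}, a \emph{fall} or \emph{flat} according as this number is $1$, $-1$ or $0$. Its \emph{height} is $\hgt(x)$. Reading the rises and falls from left to right gives the \emph{Dyck word} of $h$. This word determines the heights of the rises.

Suppose that $h_{A,B}=h_{A',B'}$. Then $A\triangle A'=B\triangle B'$, and this set consists of flat sites. No path from $A$ to $B$ touches a site of height $0$. So if all sites of $A\triangle A'$ have height $0$, then $L(A,B)$ and $L(A',B')$ have the same weights and are isomorphic.

\subsection{KLR algebras}
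Consider the root system of type $A_\infty$ with simple roots $\alpha_c$ and fundamental weights $\Lambda_c$, for $c\in\Gamma$. For $\alpha=\sum_ch(c)\alpha_c$, let $R_\alpha$ be the KLR algebra over $\CC$ \cite{KL,Ro}. It is graded. Its generators are idempotents $e(\nu)$ indexed by sequences of contents, elements $x_r$ of degree $2$, and elements $\psi_r$ with $\deg\psi_re(\nu)=-(\alpha_{\nu_r},\alpha_{\nu_{r+1}})$. We write $\circ$ for induction and $q$ for the shift that raises degrees by one.

By \cite{BK} and \cite[\S3.2]{Ro}, the completion of $\HH_n$ at the central character $h$ is isomorphic to the graded completion of $R_\alpha$, and $e(\nu)$ projects onto the generalized $\nu$-weight space. Both algebras are finite over their Noetherian centers. Hence completion does not change the Ext-groups between finite-dimensional modules supported at this point, and we may compute $\Ext^*(L(A,B),L(A',B'))$ over $R_\alpha$. The $R_\alpha$-module $L(A,B)$ can be graded so that it is concentrated in degree $0$ \cite{KR}. In particular, every $x_r$ acts on it by zero.

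For graded modules, let $\Ext^{i,j}(M,N)$ be the $i$-th Ext-group of $M$ by $q^jN$ in the graded category. Put $\cE(M,N)=\bigoplus_{i,j}\Ext^{i,j}(M,N)$. For finitely generated $M$, this is the ungraded $\Ext^*(M,N)$. It is a left module over the bigraded algebra $\cE(N,N)$.

Write $R_c=R_{\alpha_c}=\CC[x_1]$. Let $E_cM$, resp.\ $E_c^*M$, be the sum of the spaces $e(\nu)M$ for which $\nu$ ends, resp.\ begins, with $c$. These are exact functors to $R_{\alpha-\alpha_c}$-modules, and their left adjoints are exact. Thus, naturally in $M$,
\begin{equation}\label{eq:adj}
\cE(Z\circ R_c,M)\cong\cE(Z,E_cM),\qquad \cE(R_c\circ Z,M)\cong\cE(Z,E_c^*M).
\end{equation}
We have $E_cL(A,B)=L(A,\varsigma_cB)$ if $B[c]=01$, and $E_c^*L(A,B)=L(\varsigma_cA,B)$ if $A[c]=10$. In all other cases these modules are zero.

For a dominant weight $\Lambda$, let $R^\Lambda_\alpha$ be the quotient of $R_\alpha$ by the elements $x_1^{(\Lambda,\alpha_{\nu_1})}e(\nu)$.

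\begin{theorem}[Kang--Kashiwara {\cite[Theorem 4.7]{KK}}]\label{thm:KK}
Let $Z$ be a graded $R_\beta^\Lambda$-module. Let $F$ be the largest quotient of $Z\circ R_c$ that is an $R^\Lambda_{\beta+\alpha_c}$-module. Then there is an exact sequence
\[0\to q^{(\alpha_c,2\Lambda-\beta)}R_c\circ Z\to Z\circ R_c\to F\to0 .\]
\end{theorem}

\part{Ext-groups between calibrated modules}

\section{Two exact sequences}\label{s:ses}

Fix a content $c$, and put $\omega(C)=\one_C(c-\hf)-\one_C(c+\hf)$.

\begin{lemma}\label{lem:ses}
Let $X=L(A,B)\neq0$.
\begin{enumerate}
\item Suppose that $B[c]=01$ and $A[c]\ne01$. Put $Z=E_cX$ and $a=1+\omega(A)$. Then there is an exact sequence $0\to q^aR_c\circ Z\to Z\circ R_c\to X\to0$.
\item Suppose that $A[c]=10$ and $B[c]\ne10$. Put $Z=E^*_cX$ and $a=1-\omega(B)$. Then there is an exact sequence $0\to q^aZ\circ R_c\to R_c\circ Z\to X\to0$.
\end{enumerate}
In both cases the surjection is the counit of the adjunction.
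\end{lemma}

\begin{proof}
(1) Either $c-\hf$ is a rise or $c+\hf$ is a fall. So $h(c)\ge1$ and $Z=L(A,\varsigma_cB)\ne0$. Let $\Lambda$ be the sum of the $\Lambda_{c'}$ with $A[c']=10$. Every path from $A$ starts with such a content $c'$, and $x_1$ acts by zero. Hence $X$ and $Z$ are modules over the cyclotomic quotients for $\Lambda$. Since $A[c]\ne01$, we have $(\Lambda,\alpha_c)=\omega(A)$.

A move of content $c'$ changes $\omega$ by $-(\alpha_c,\alpha_{c'})$. So, if $Z$ is an $R_\beta$-module, then $\omega(A)-(\alpha_c,\beta)=\omega(\varsigma_cB)=1$. This gives $(\alpha_c,2\Lambda-\beta)=a$. The counit is non-zero, so it induces a surjection $F\to X$, with $F$ as in Theorem \ref{thm:KK}. It remains to prove that $\dim F=\dim X$.

Let $\sum$ denote summation over all paths $A=C_0\to\cdots\to C_{n-1}=\varsigma_cB$ and all $0\le p\le n-1$. In the shuffle formula for graded characters \cite[\S2.6]{KL}, insert the letter $c$ after the $p$-th move. In $Z\circ R_c$ it crosses the later letters, which costs degree $1-\omega(C_p)$. In $R_c\circ Z$ it crosses the earlier letters, which costs degree $\omega(C_p)-\omega(A)$. Since $\omega(C_p)\in\{0,\pm1\}$, Theorem \ref{thm:KK} gives
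\[\dim_qF=\sum\frac{q^{1-\omega(C_p)}-q^{1+\omega(C_p)}}{1-q^2}=\sum\omega(C_p).\]

Consider the vector space whose basis is the set of finite sets of sites. Let $\mathsf f$ be the sum of all moves, and let $\mathsf e$ undo the move of content $c$. Then $[\mathsf e,\mathsf f]$ is the diagonal operator $\omega$, and $\mathsf eA=0$ because $A[c]\ne01$. Therefore $\sum\omega(C_p)$ is the coefficient of $\varsigma_cB$ in
\[\sum_{p=0}^{n-1}\mathsf f^{\,n-1-p}[\mathsf e,\mathsf f]\,\mathsf f^{\,p}A=\mathsf e\,\mathsf f^{\,n}A .\]
This equals the coefficient of $B$ in $\mathsf f^{\,n}A$, which is $\dim X$.

(2) The algebra $R_\alpha$ has a graded automorphism reversing all sequences \cite[\S2.1]{KL}. Twisting by it reverses $\circ$ and exchanges $E_c$ with $E_c^*$. It takes $L(A,B)$ to $L(I\setminus B,I\setminus A)$, for a large finite interval $I$ of sites. So (2) follows from (1).
\end{proof}

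\begin{corollary}\label{cor:les}
In case (1) of Lemma \ref{lem:ses}, for every graded $R_\alpha$-module $Y$ there is an exact sequence
\[\cdots\to\Ext^{i,j}(X,Y)\xrightarrow{E_c}\Ext^{i,j}(Z,E_cY)\to\Ext^{i,j-a}(Z,E_c^*Y)\to\Ext^{i+1,j}(X,Y)\to\cdots.\]
Up to sign, the maps are linear over $\cE(Y,Y)$, which acts on the two middle terms through $E_c$ and $E_c^*$. In case (2) the same holds with $E_c$ and $E^*_c$ exchanged.
\end{corollary}

\begin{proof}
Apply $\cE(-,Y)$ and use \eqref{eq:adj}.
\end{proof}

\section{The product formula}\label{s:formula}

In this section, $X=L(A,B)$ and $Y=L(A',B')$ are non-zero and have the same central character $h$.

\subsection{Moving flat sites}

\begin{lemma}\label{lem:flat}
Suppose that $(c-\hf,c+\hf)$ is of type (rise, flat) or (flat, fall), and let $x$ be the flat site. Put $X^\flat=L(\varsigma_cA,\varsigma_cB)$ and $Y^\flat=L(\varsigma_cA',\varsigma_cB')$. Then there are an isomorphism of bigraded algebras $\cE(Y^\flat,Y^\flat)\cong\cE(Y,Y)$ and a compatible isomorphism of modules $\cE(X^\flat,Y^\flat)\to\cE(X,Y)$. The latter has bidegree $(\epsilon,\epsilon)$, where $\epsilon=\one_{A\triangle A'}(x)$.
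\end{lemma}

\begin{proof}
There are two possibilities for $X$.
\begin{itemize}
\item The pair $(A[c],B[c])$ is $(11,01)$ or $(00,01)$. Then $E_cX=X^\flat$ and $E_c^*X=0$, and Lemma \ref{lem:ses}(1) applies with $a=1$.
\item The pair $(A[c],B[c])$ is $(10,00)$ or $(10,11)$. Then $E_c^*X=X^\flat$ and $E_cX=0$, and Lemma \ref{lem:ses}(2) applies with $a=1$.
\end{itemize}
The same holds for $Y$, and the two modules fall under the same case exactly when $\epsilon=0$. Let $G$ be the one of $E_c,E_c^*$ with $GY=Y^\flat$. In Corollary \ref{cor:les}, every third term now vanishes. For the pair $(Y,Y)$, this shows that $G$ induces an isomorphism of algebras. For the pair $(X,Y)$, it gives the isomorphism of modules, which is $G^{-1}$ if $\epsilon=0$ and the connecting map if $\epsilon=1$.
\end{proof}

For a Dyck word $\mathbf w$, choose a calibrated module $X_{\mathbf w}$ with Dyck word $\mathbf w$ whose non-flat sites are consecutive. Put $\cE_{\mathbf w}=\cE(X_{\mathbf w},X_{\mathbf w})$.

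\begin{proposition}\label{prop:free}
Let $\mathbf w$ be the Dyck word of $h$, and let $\delta=\delta(X,Y)$. Then $\cE(Y,Y)\cong\cE_{\mathbf w}$ as bigraded algebras. The $\cE(Y,Y)$-module $\cE(X,Y)$ is free on one generator of bidegree $(\delta,\delta)$.
\end{proposition}

\begin{proof}
The operation $\flat$ preserves the Dyck word. It lowers the height of the moved flat site by one and preserves all other heights. So $\delta(X^\flat,Y^\flat)=\delta(X,Y)-\epsilon$. By Lemma \ref{lem:flat}, the proposition holds for $(X,Y)$ if and only if it holds for $(X^\flat,Y^\flat)$.

Any exchange of a flat site with an adjacent non-flat site is an operation $\flat$ or the inverse of one. The inverse is always allowed, since it increases $h$. After finitely many exchanges, the non-flat sites are those of $X_{\mathbf w}$. All flat sites then have height $0$. Hence $X\cong Y\cong X_{\mathbf w}$ and $\delta=0$, and the claim is clear.
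\end{proof}

\subsection{Removing a peak}

\begin{proposition}\label{prop:peak}
The algebra $\cE_{\mathbf w}$ is generated by elements whose bidegrees have the form $(i,i+1)$. If the rises of $\mathbf w$ have heights $s_1,\ldots,s_r$, then
\[\sum_{i,j}\dim\cE_{\mathbf w}^{i,j}\,t^iv^j=\prod_{p=1}^r\bigl(1+t^{2s_p-1}v^{2s_p}\bigr).\]
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ the algebra is $\CC$. Otherwise, let $X=X_{\mathbf w}=L(A,B)$, and choose $c$ such that $c-\hf$ is a rise and $c+\hf$ is a fall. Put $s=h(c)$. As $A[c]=10$ and $B[c]=01$, both parts of Lemma \ref{lem:ses} apply, with $a=2$.

The modules $Z=L(A,\varsigma_cB)=E_cX$ and $Z'=L(\varsigma_cA,B)=E_c^*X$ have the same central character. Their Dyck word $\mathbf w'$ is $\mathbf w$ with this rise and this fall deleted. The two sites $c\pm\hf$ are now flat of height $s-1$, so $\delta(Z,Z')=2s-2$.

By Proposition \ref{prop:free} and induction, $\Ext^{i,j}(Z,Z')=0$ for $j<i$. In the exact sequence
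\[\Ext^{i,i+1}(X,X)\xrightarrow{E_c}\Ext^{i,i+1}(Z,Z)\to\Ext^{i,i-1}(Z,Z')\]
the last term therefore vanishes. Let $\mathcal A$ be the subalgebra of $\cE(X,X)$ generated by the spaces $\Ext^{i,i+1}(X,X)$. By induction, the algebra map $E_c$ sends $\mathcal A$ onto $\cE(Z,Z)$. In the same way, $E_c^*$ sends $\mathcal A$ onto $\cE(Z',Z')$.

The long exact sequence thus breaks into short exact sequences
\[0\to\Ext^{i-1,j-2}(Z,Z')\to\Ext^{i,j}(X,X)\xrightarrow{E_c}\Ext^{i,j}(Z,Z)\to0 .\]
By Proposition \ref{prop:free}, the kernel of $E_c$ is free over $\cE(Z',Z')$ on one element $\xi$ of bidegree $(2s-1,2s)$. So the series of $\cE_{\mathbf w}$ is $1+t^{2s-1}v^{2s}$ times that of $\cE_{\mathbf w'}$. Finally, $\xi\in\mathcal A$, and the kernel of $E_c$ equals $\mathcal A\xi$ because $E_c^*(\mathcal A)=\cE(Z',Z')$. Hence $\mathcal A=\cE(X,X)$.
\end{proof}

\begin{theorem}\label{thm:cal}
The $\Ext^*(Y,Y)$-module $\Ext^*(X,Y)$ is free of rank one, and
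\[P(X,Y)=t^{\delta(X,Y)}\prod_{x\in A\setminus B}\bigl(1+t^{2\hgt(x)-1}\bigr).\]
\end{theorem}

\begin{proof}
The rises are the elements of $A\setminus B$. Combine Propositions \ref{prop:free} and \ref{prop:peak}, and set $v=1$.
\end{proof}

\begin{example}
Let $X$ have shape $(a^b)$ with $z=0$, and let $Y$ have shape $((a-k)^b,b^k)$ with $z=k$, where $0\le k\le a-b$. Then $A\triangle A'$ consists of $k$ sites of height $b$, so
\[P(X,Y)=t^{kb}(1+t)(1+t^3)\cdots(1+t^{2b-1}).\]
This recovers the main computation of \cite{CZ}. For the shape $(3,3,2)-(1)$, which does not have the central character of a Speh module, the rises have heights $1,2,2$. Hence $P(X,X)=(1+t)(1+t^3)^2$.
\end{example}

\subsection{Two consequences}
For a uniform skew diagram in the sense of \cite[\S9]{CZ}, the $k$-th skew hook consists of the $k$-th box, counted from the top left, of each diagonal that has at least $k$ boxes. We regard it as a calibrated module.

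\begin{corollary}[{\cite[Conjecture 13.6]{CZ}}]\label{cor:CZ}
Suppose that $X$ and $Y$ are uniform, with skew hooks $\eta_k$ and $\eta'_k$. The first non-vanishing degree of $\Ext^*(X,Y)$ is the sum over $k$ of the first non-vanishing degrees of $\Ext^*(\eta_k,\eta_k')$.
\end{corollary}

\begin{proof}
Let $x$ be a site with $h(x\pm\hf)\ge k$. Along a path, the moves into $x$ and out of $x$ alternate. The first is a move into $x$ exactly when $x\notin A$. So the $k$-th boxes of contents $x-\hf$ and $x+\hf$ lie in the same row exactly when $x\notin A$. Apply this to $X$, to $Y$, and to the skew hooks themselves. We obtain $\delta(\eta_k,\eta_k')=\#\{x\in A\triangle A':\hgt(x)\ge k\}$. The sum over $k$ is $\delta(X,Y)$, and Theorem \ref{thm:cal} finishes the proof.
\end{proof}

Theorem \ref{thm:cal} also computes the Ext-groups from a calibrated module to any product of calibrated modules.

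\begin{corollary}\label{cor:row}
Let $Y_1,\ldots,Y_l$ be calibrated modules with contents in $\Gamma$. There is at most one chain $A=C_l,C_{l-1},\ldots,C_0=B$ such that $L(C_j,C_{j-1})$ has the central character of $Y_j$ for every $j$. If it exists, then
\[P\bigl(L(A,B),Y_1\times\cdots\times Y_l\bigr)=\prod_jP\bigl(L(C_j,C_{j-1}),Y_j\bigr).\]
Otherwise the left side is zero.
\end{corollary}

\begin{proof}
Uniqueness follows from \eqref{eq:step}. The rest follows from \eqref{eq:res} and the second isomorphism of Lemma \ref{lem:adj}.
\end{proof}

\part{Ext-groups between Arthur-type modules}

\section{The Mackey filtration and alternating sign matrices}\label{s:asm}

\subsection{Arthur-type modules}
Put $z=(b-a)/2$, $\rho=(a+b)/2$ and $\Gamma=z+\ZZ$. Then $u(a,b)=L(A,B)$, where $A$ is the set of sites in the interval $(-\rho,z)$ and $B$ is the set of sites in $(-z,\rho)$. The rises are the sites $-m/2$ and the falls are the sites $m/2$, for $m\in\cH(u(a,b))$. So the central character is the sum, over the hook lengths $m$, of the indicator functions of
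\[[m]=\{-\tfrac{m-1}2,-\tfrac{m-3}2,\ldots,\tfrac{m-1}2\}.\]
For an Arthur-type module it follows that $n_m=h(\frac{m-1}2)-h(\frac{m+1}2)$. Products of unitary Speh modules are irreducible and do not depend on the order of the factors \cite{Ta}.

For the rest of this section, $X=X_1\times\cdots\times X_k$ and $Y=Y_1\times\cdots\times Y_l$ are Arthur-type modules with the same central character. We assume that all their hook lengths have the same parity, so that $\Gamma$ is $\ZZ$ or $\ZZ+\hf$. Write $X_i=L(A_i,B_i)$ and $Y_j=L(A_j',B_j')$, with parameters $(z_i,\rho_i)$ and $(z_j',\rho_j')$. We order the factors so that
\begin{equation}\label{eq:order}
z_1\le\cdots\le z_k,\qquad z'_1\le\cdots\le z'_l .
\end{equation}

\subsection{Configurations}

\begin{definition}
A \emph{configuration} $\cC$ consists of chains of sets of sites
\[A_i=C_{il},\,C_{i,l-1},\ldots,C_{i0}=B_i\quad(1\le i\le k),\qquad A'_j=D_{0j},\,D_{1j},\ldots,D_{kj}=B'_j\quad(1\le j\le l),\]
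such that, for all $i$ and $j$, the modules $X_{ij}=L(C_{ij},C_{i,j-1})$ and $Y_{ij}=L(D_{i-1,j},D_{ij})$ are non-zero and have the same central character $h_{ij}$. We put
\[N(\cC)=\Bigl(\sum_ch_{ij}(c)\Bigr)_{i,j},\qquad P_\cC=\prod_{i,j}P(X_{ij},Y_{ij}),\qquad\delta(\cC)=\sum_{i,j}\delta(X_{ij},Y_{ij}).\]
\end{definition}

By Theorem \ref{thm:cal}, the lowest term of $P_\cC$ is $t^{\delta(\cC)}$. Let $V_N$ be the layers of $\Res Y$ for the composition given by the ranks of the $X_i$. Lemma \ref{lem:mackey}, formula \eqref{eq:res} and Corollary \ref{cor:row} give
\begin{equation}\label{eq:layer}
P(X_1\boxtimes\cdots\boxtimes X_k,V_N)=\sum_{N(\cC)=N}P_\cC .
\end{equation}

Fix a configuration and a site $x$. Put $\sigma_{ij}=\one_{C_{ij}}(x)$ and $\tau_{ij}=\one_{D_{ij}}(x)$. By \eqref{eq:step}, we can define a matrix $M^x$ by
\begin{equation}\label{eq:M}
M^x_{ij}=h_{ij}(x+\hf)-h_{ij}(x-\hf)=\sigma_{ij}-\sigma_{i,j-1}=\tau_{i-1,j}-\tau_{ij}.
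\end{equation}
The site $x$ contributes its height to $\delta(X_{ij},Y_{ij})$ if $\sigma_{ij}\ne\tau_{i-1,j}$, and contributes nothing otherwise.

If $\rho_i<|x|$ or $\rho'_j<|x|$, then $h_{ij}(x\pm\hf)=0$. When working at $x$, we discard such rows and columns. For the remaining ones,
\begin{equation}\label{eq:bdry}
\sigma_{il}=\one_{z_i>x},\qquad\sigma_{i0}=\one_{z_i>-x},\qquad\tau_{0j}=\one_{z'_j>x},\qquad\tau_{kj}=\one_{z'_j>-x}.
\end{equation}
By \eqref{eq:order}, these four sequences are weakly increasing.

Call a remaining row \emph{negative}, \emph{active} or \emph{positive} according as $z_i<-|x|$, $|z_i|<|x|$ or $z_i>|x|$, and use the same terms for columns. The three kinds occur in this order. Row $i$ is active exactly when $2|x|\in\cH(X_i)$. So for $x\neq0$ there are $n_{2|x|}$ active rows and as many active columns, and for $x=0$ there are none.

Recall that an \emph{alternating sign matrix} is a square matrix in which every row and column has sum $1$ and all its partial sums in $\{0,1\}$. The next lemma is a form of the classical correspondence with the six-vertex model; see \cite{Ku}. Put $S^x=M^x$ for $x\le0$ and $S^x=-M^x$ for $x>0$.

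\begin{lemma}\label{lem:asm}
The matrix $S^x$ vanishes outside the active rows and active columns. Its restriction to them is an alternating sign matrix.
\end{lemma}

\begin{proof}
Suppose that the first non-zero row $i$ of $M^x$ is negative. Since $\sigma_{i0}=\sigma_{il}=0$, this row has an entry $1$ in some column $j$ and an entry $-1$ in some column $j'>j$. Each of these is the first non-zero entry of its column. So $\tau_{0j}=1$ and $\tau_{0j'}=0$, contradicting monotonicity. Hence all negative rows vanish.

The other three cases are of the same kind.
\begin{itemize}
\item If the last non-zero row is positive, it has entries $-1,1$ in columns $j<j'$. These force $\tau_{kj}=1$ and $\tau_{kj'}=0$.
\item If the first non-zero column is negative, it has entries $-1,1$ in rows $i<i'$. These force $\sigma_{i0}=1$ and $\sigma_{i'0}=0$.
\item If the last non-zero column is positive, it has entries $1,-1$ in rows $i<i'$. These force $\sigma_{il}=1$ and $\sigma_{i'l}=0$.
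\end{itemize}
Each case contradicts monotonicity. Finally, for active rows and columns, \eqref{eq:M} and \eqref{eq:bdry} give the required sums and partial sums.
\end{proof}

Let $I^x$ be the matrix that is the identity on the active rows and columns and zero elsewhere. Note that $I^x=I^{-x}$.

\begin{lemma}\label{lem:corner}
For all $p$ and $r$,
\[\sum_{i\le p,\,j>r}S^x_{ij}\ge\sum_{i\le p,\,j>r}I^x_{ij},\qquad\sum_{i>p,\,j\le r}S^x_{ij}\ge\sum_{i>p,\,j\le r}I^x_{ij}.\]
\end{lemma}

\begin{proof}
Both left sides are non-negative by Lemma \ref{lem:asm}. Their difference is the number of active rows $i\le p$ minus the number of active columns $j\le r$. The right sides have the same difference, and one of them is zero.
\end{proof}

\subsection{The smallest degree of a configuration}

\begin{lemma}\label{lem:lower}
Every configuration satisfies $\delta(\cC)\ge d(X,Y)$.
\end{lemma}

\begin{proof}
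Put $g_{ij}=\sum_{x<0}S^x_{ij}$. By Lemma \ref{lem:asm}, $M^x_{ij}=0$ for $|x|<\max(|z_i|,|z_j'|)$. Every such site is therefore flat for $h_{ij}$, of height $g_{ij}$. This applies to the $|z_i-z'_j|$ sites in
\[F_{ij}=\{x:\ z_i<x<z'_j\ \text{ or }\ z'_j<-x<z_i\}.\]
We claim that each $x\in F_{ij}$ contributes $g_{ij}$ to $\delta(X_{ij},Y_{ij})$. We may assume $g_{ij}>0$, so that row $i$ and column $j$ are not discarded at $x$.

Suppose that $z_i<x<z_j'$. For $i'\le i$ and $j'\ge j$ we have $z_{i'}<x<z'_{j'}$, so row $i'$ and column $j'$ are not both active. Thus $M^x$ vanishes on this block. Hence $\sigma_{ij}=\sigma_{il}=0$ and $\tau_{i-1,j}=\tau_{0j}=1$. If instead $z_j'<-x<z_i$, then $M^x$ vanishes on the block $i'\ge i$, $j'\le j$. Hence $\sigma_{ij}=\sigma_{i0}=1$ and $\tau_{i-1,j}=\tau_{kj}=0$. This proves the claim, and so
\begin{equation}\label{eq:cost}
\delta(\cC)\ge\sum_{i,j}g_{ij}|z_i-z'_j|=\sum_{x<0}\sum_{i,j}S^x_{ij}|z_i-z_j'| .
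\end{equation}

Now $|z_i-z'_j|$ counts the sites $\theta$ between $z_i$ and $z_j'$. For fixed $\theta$, the pairs $(i,j)$ separated by $\theta$ form the two corners in Lemma \ref{lem:corner}, with $p=\#\{i:z_i<\theta\}$ and $r=\#\{j:z'_j<\theta\}$. So the right side of \eqref{eq:cost} is at least $\sum_{x<0}\sum_{i,j}I^x_{ij}|z_i-z'_j|$, which is $d(X,Y)$.
\end{proof}

\begin{lemma}\label{lem:C0}
There is a unique configuration $\cC_0$ with $S^x=I^x$ for all $x$. It satisfies $\delta(\cC_0)=d(X,Y)$. No configuration $\cC$ has $N(\cC)<N(\cC_0)$ in the Bruhat order.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, the matrices $S^x$ determine the configuration. For existence, pass from $C_{ij}$ to $C_{i,j-1}$, and from $D_{i-1,j}$ to $D_{ij}$, by replacing $-m/2$ with $m/2$ for each $m$ such that $I^{m/2}_{ij}=1$. Each hook length of $X_i$ or of $Y_j$ is used exactly once, so the chains end at $B_i$ and $B'_j$. The function $h_{ij}$ is the sum of the corresponding $\one_{[m]}$, so it is non-negative.

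For the second assertion, it is enough to show that equality holds in \eqref{eq:cost}. Consider a zero entry $(i,j)$ of $M^x$ in a row and a column that are not discarded. We must show that $\sigma_{ij}\ne\tau_{i-1,j}$ only if $x\in F_{ij}$. In a negative row $\sigma$ is constantly $0$, and in a positive row it is constantly $1$. The same holds for $\tau$ in negative and positive columns. In $I^x$, an off-diagonal active position lies to the right of the non-zero entry of its row exactly when it lies above the non-zero entry of its column.

Let $x\le0$. In an active row, $\sigma$ is $0$ to the left of the non-zero entry and $1$ to the right. In an active column, $\tau$ is $1$ above the non-zero entry and $0$ below. So $\sigma_{ij}=\tau_{i-1,j}$ whenever row $i$ is active. If row $i$ is negative, the two differ only if column $j$ is not negative, and then $z_i<x<z'_j$. If row $i$ is positive, they differ only if column $j$ is not positive, and then $z'_j<-x<z_i$.

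Let $x>0$. The values in active rows and columns are now the opposite ones. So $\sigma_{ij}=\tau_{i-1,j}$ whenever column $j$ is active. If column $j$ is positive, the two differ only if row $i$ is not positive, and then $z_i<x<z_j'$. If column $j$ is negative, they differ only if row $i$ is not negative, and then $z'_j<-x<z_i$. Hence $\delta(\cC_0)=d(X,Y)$.

Finally, in any configuration, $h_{ij}(c)$ equals $\sum_{x<c}S^x_{ij}$ for $c\le0$ and $\sum_{x>c}S^x_{ij}$ for $c>0$. So $N(\cC)$ is a linear combination of the $S^x$ with non-negative coefficients that do not depend on $\cC$. By Lemma \ref{lem:corner}, each corner sum of $N(\cC)$ is at least that of $N(\cC_0)$. This excludes $N(\cC)<N(\cC_0)$.
\end{proof}

\section{The first and the last non-vanishing Ext-groups}\label{s:range}

\subsection{Arthur-type modules}

\begin{theorem}\label{thm:range}
Let $X$ and $Y$ be Arthur-type $\HH_n$-modules with the same central character. The smallest degree of a non-zero $\Ext^i(X,Y)$ is $d(X,Y)$, and the largest is $n-d(X,Y^{\mathrm t})$.
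\end{theorem}

\begin{proof}
The factors with odd hook lengths have contents in $\ZZ$, and the others have contents in $\ZZ+\hf$. By Lemma \ref{lem:disjoint} we may treat the two kinds separately, so we are in the setting of Section \ref{s:asm}. Put $d=d(X,Y)$ and $U=X_1\boxtimes\cdots\boxtimes X_k$. Then $\Ext^i(X,Y)\cong\Ext^i(U,\Res Y)$.

By \eqref{eq:layer} and Lemma \ref{lem:lower}, $\Ext^i(U,V_N)=0$ for all $N$ and all $i<d$. Hence $\Ext^i(X,Y)=0$ for $i<d$.

Let $N_0=N(\cC_0)$. Choose the total order in Lemma \ref{lem:mackey} so that the matrices preceding $N_0$ are those below it in the Bruhat order. Let $V\subset\Res Y$ be the step of the filtration whose top layer is $V_{N_0}$. By Lemma \ref{lem:C0} and \eqref{eq:layer}, the other layers of $V$ have no non-zero Ext-groups with $U$. Therefore
\[\Ext^d(U,V)\cong\Ext^d(U,V_{N_0})\ne0 .\]
Since $\Ext^{d-1}(U,(\Res Y)/V)=0$, this group embeds in $\Ext^d(U,\Res Y)$. This proves the first assertion.

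Rotating a rectangle by $180^\circ$ shows that the set of weights of $u(a,b)$ is stable under reversal combined with negation. Transposing it shows that negation gives the weights of $u(b,a)$. The weights of a product are shuffles, so $X^*\cong X$ and $\iota(Y)^\bullet\cong Y^{\mathrm t}$. By Proposition \ref{prop:chan}(2), $\Ext^i(X,Y)$ is dual to $\Ext^{n-i}(X,Y^{\mathrm t})$. The second assertion now follows from the first.
\end{proof}

\begin{example}
Let $X=u(4,2)\times u(2,2)$ and $Y=u(3,3)\times u(3,1)$, so that $n=12$. The lists of charges are:
\[\begin{array}{c|ccc}
&m=1&m=3&m=5\\\hline
X&0&-1,\,0&-1\\
Y&0&-1,\,0&0\\
Y^{\mathrm t}&0&0,\,1&0
\end{array}\]
The first non-vanishing degree is $1$ and the last is $12-3=9$.
\end{example}

\begin{theorem}\label{thm:distinct}
In the setting of Theorem \ref{thm:range}, suppose that $n_m\le1$ for all $m$. Let $X_i$ and $Y_j$ be the Speh factors, and put $g_{ij}=|\cH(X_i)\cap\cH(Y_j)|$. Then
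\[P(X,Y)=t^{d(X,Y)}\prod_{i,j}\prod_{s=1}^{g_{ij}}(1+t^{2s-1}).\]
\end{theorem}

\begin{proof}
Again we may treat the two parities separately. All the alternating sign matrices in Lemma \ref{lem:asm} have order at most one. So $\cC_0$ is the only configuration, and $P(X,Y)=P_{\cC_0}$. The function $h_{ij}$ has $g_{ij}$ rises, all of which precede its falls. Their heights are $1,\ldots,g_{ij}$. Now apply Theorem \ref{thm:cal} and Lemma \ref{lem:C0}.
\end{proof}

\begin{remark}\label{rem:open}
In the setting of Section \ref{s:asm}, \eqref{eq:layer} gives the coefficientwise bound $P(X,Y)\le\sum_\cC P_\cC$, whose terms are explicit by Theorem \ref{thm:cal}. The bound can be strict when hook lengths repeat. For $X=Y=u(1,1)\times u(1,1)$ the right side is $2(1+t)^2$, whereas $P(X,Y)=(1+t)^2$. We have not determined the connecting maps in general, and we do not know whether $\Ext^{d(X,Y)}(X,Y)$ is always one-dimensional.
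\end{remark}

In the next statement, $u(a,0)$ and $u(0,b)$ are empty factors.

\begin{corollary}\label{cor:ext1}
Let $X\not\cong Y$ be Arthur-type modules. Then $\Ext^1(X,Y)\ne0$ if and only if, up to exchanging $X$ and $Y$,
\[X\cong Z\times u(a+1,b)\times u(a-1,b),\qquad Y\cong Z\times u(a,b+1)\times u(a,b-1)\]
for some $a,b\ge1$ and some Arthur-type module $Z$, possibly of rank $0$.
\end{corollary}

\begin{proof}
Since $\Hom(X,Y)=0$, Theorem \ref{thm:range} shows that $\Ext^1(X,Y)\neq0$ exactly when the central characters agree and $d(X,Y)=1$. Let $\kappa_X(m,z)$ count the factors of $X$ that have charge $z$ and have $m$ as a hook length. This function is additive in the factors. It determines them, because for $m>2|z|$ there are $\kappa_X(m,z)-\kappa_X(m+2,z)$ factors with charge $z$ and largest hook length $m$.

Up to exchanging $X$ and $Y$, the condition above says that $\kappa_Y-\kappa_X$ is $-1$ at some $(m,z)$, is $1$ at $(m,z+1)$, and vanishes elsewhere. Put $a=\frac{m-1}2-z$ and $b=\frac{m+1}2+z$, which are positive integers. The pair $u(a+1,b)\times u(a-1,b)$ and $u(a,b+1)\times u(a,b-1)$ has exactly this difference, and its two members have no common factor. The corollary follows.
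\end{proof}

\subsection{Unitary modules}
We use Tadi\'c's classification \cite{Ta}, carried over to $\HH_n$ by \cite{BM}. It implies that every irreducible unitary module has the form $X_1\langle\gamma_1\rangle\times\cdots\times X_s\langle\gamma_s\rangle$, where the $X_r$ are of Arthur type and the $\gamma_r$ are distinct complex numbers with $|\operatorname{Re}\gamma_r|<\hf$. Since this product is irreducible, the order of its factors does not matter.

\begin{theorem}\label{thm:unitary}
Let $X$ and $Y$ be irreducible unitary $\HH_n$-modules. Then $\Ext^i(X,Y)\ne0$ for some $i$ if and only if $X$ and $Y$ have the same central character.
\end{theorem}

\begin{proof}
Only the ``if'' direction needs proof. Allowing factors of rank $0$, write $X=\prod_rX_r\langle\gamma_r\rangle$ and $Y=\prod_rY_r\langle\gamma_r\rangle$ with the same numbers $\gamma_r$.

The central character $h$ of $X$ is a sum of indicator functions of sets $\gamma_r+[m]$. If two of these sets lie in the same coset of $\ZZ$, then their centers differ by $0$ or $\pm\hf$, so one contains the other. In each coset they are therefore the non-empty sets among $\{h\ge1\},\{h\ge2\},\ldots$. Thus $h$ determines them, and so $X_r$ and $Y_r$ have the same central character for every $r$.

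For $y\in\CC^s$, put $X_y=\prod_rX_r\langle y_r\rangle$ and $Y_y=\prod_rY_r\langle y_r\rangle$. As $S_n$-modules these do not depend on $y$, and the $e_j$ act on them polynomially in $y$. By Proposition \ref{prop:chan}(1), the function $y\mapsto\dim\Ext^i(X_y,Y_y)$ is upper semicontinuous in the Zariski topology. On a dense open set, Lemma \ref{lem:disjoint} gives $P(X_y,Y_y)=\prod_rP(X_r,Y_r)$. Taking $y=(\gamma_1,\ldots,\gamma_s)$, we obtain $P(X,Y)\ge\prod_rP(X_r,Y_r)$ coefficientwise. By Theorem \ref{thm:range}, $\Ext^i(X,Y)\neq0$ for $i=\sum_rd(X_r,Y_r)$.
\end{proof}

\begin{thebibliography}{Che26}

\bibitem[BM93]{BM} D. Barbasch and A. Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. 6 (1993), 611--635.

\bibitem[BK09]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009), 451--484.

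\bibitem[Cha16]{Ch} K. Y. Chan, \emph{Duality for Ext-groups and extensions of discrete series for graded Hecke algebras}, Adv. Math. 294 (2016), 410--453.

\bibitem[CQ26]{CQ} K. Y. Chan and M. S. Qadri, \emph{An inductive Ext non-vanishing theorem for the $p$-adic general linear group}, arXiv:2601.20635.

\bibitem[CZ26]{CZ} K. Y. Chan and P. Zhou, \emph{On Ext-groups between Arthur-type modules of the graded Hecke algebra of type $A$}, arXiv:2611.22961.

\bibitem[Che26]{Che} Q. Chen, \emph{The extension groups of one $K$-type representations of graded Hecke algebra}, arXiv:2611.04535.

\bibitem[Dat06]{Da} J.-F. Dat, \emph{Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006), 1--74.

\bibitem[KK12]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012), 699--742.

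\bibitem[KL09]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[Kle05]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[KR10]{KR} A. Kleshchev and A. Ram, \emph{Homogeneous representations of Khovanov--Lauda algebras}, J. Eur. Math. Soc. 12 (2010), 1293--1306.

\bibitem[KrL12]{KrL} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris 350 (2012), 937--940.

\bibitem[Kup96]{Ku} G. Kuperberg, \emph{Another proof of the alternating-sign matrix conjecture}, Int. Math. Res. Not. (1996), 139--150.

\bibitem[OS13]{OS} E. Opdam and M. Solleveld, \emph{Extensions of tempered representations}, Geom. Funct. Anal. 23 (2013), 664--714.

\bibitem[Orl05]{Or} S. Orlik, \emph{On extensions of generalized Steinberg representations}, J. Algebra 293 (2005), 611--630.

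\bibitem[Qad25]{Qa} M. S. Qadri, \emph{Non-tempered Ext branching laws for the $p$-adic general linear group}, Int. Math. Res. Not. (2025); arXiv:2402.07423.

\bibitem[Ram03]{Ra} A. Ram, \emph{Skew shape representations are irreducible}, Contemp. Math. 325 (2003), 161--189.

\bibitem[Rou08]{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Tad86]{Ta} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986), 335--382.

\end{thebibliography}
\end{document}
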